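# Monodromy and invariant distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Andler, Dvorsky and Sahi, conjectured by Kashiwara and Vergne, which compares convolution on a Lie group with convolution on its Lie algebra modulo adjoint vector fields. The monodromy of one differential equation with three singular points turns the group law into addition. We compute the Jacobian of this change of variables from a two-term recurrence, and Duflo's factor comes out of Euler's product for the sine. The proof uses neither deformation quantization, nor the associator equations, nor Duflo's theorem.

***Monodromie et distributions invariantes***

**Résumé.** Nous donnons une preuve courte du théorème d'Andler, Dvorsky et Sahi comparant la convolution sur un groupe de Lie à celle de son algèbre de Lie. Elle repose sur le calcul direct du jacobien d'une application de monodromie.

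### Version française abrégée

Notons $\eta(P)=\exp_*(Pq)$ l'application de Duflo, définie sur les germes de distributions à l'origine d'une algèbre de Lie réelle $\mathfrak g$. Pour $p\in S(\mathfrak g)^{\mathfrak g}$, le Théorème 1 affirme que l'opérateur
$$P\longmapsto \exp^*\big(\eta(P*_{\mathfrak g}p)-\eta(P)*_G\eta(p)\big)$$
est une somme de champs adjoints composés à droite avec des opérateurs différentiels analytiques.

La monodromie de l'équation
$$2\pi i\,\psi'\psi^{-1}=\frac{x+y}{z}+\frac{x}{1-z}$$
fournit des conjugués $x',y'$ de $x,y$ tels que $e^{x'}e^{y'}=e^{x+y}$. Les coefficients de Taylor d'une solution de l'équation linéarisée vérifient une récurrence à deux termes. Le jacobien de $(x,y)\mapsto(x',y')$ est donc un produit infini explicite (Théorème 4). Par dilatation et passage aux parties réelles, on obtient les équations de Kashiwara–Vergne (Théorème 5). Une intégration achève la preuve (Lemme 1).

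---

## 1. Invariant germs

Throughout, $\mathfrak g$ is the Lie algebra of a real Lie group $G$ of finite dimension, not necessarily unimodular. Distributions are linear forms on test functions. Their germs at $0\in\mathfrak g$ form a space $\mathbf S$, and their germs at $1\in G$ form a space $\mathbf U$. The germs supported at the base point make up the symmetric algebra $\mathcal S\subset\mathbf S$ and the enveloping algebra $\mathcal U\subset\mathbf U$, whose products are the convolutions $*_{\mathfrak g}$ and $*_G$. The $\mathfrak g$-invariants in these four spaces are
$$\mathbf I\subset\mathbf S,\qquad \mathbf Z\subset\mathbf U,\qquad \mathcal I=\mathcal S\cap\mathbf I,\qquad \mathcal Z=\mathcal U\cap\mathbf Z .$$

Direct image by the exponential is a bijection $\exp_*:\mathbf S\to\mathbf U$, with inverse $\exp^*$. Put
$$q(x)=\det\left(\frac{\sinh(\operatorname{ad}x/2)}{\operatorname{ad}x/2}\right)^{1/2},\qquad \eta(P)=\exp_*(Pq).$$
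The map $\eta$ is equivariant and carries $\mathcal S$ onto $\mathcal U$, hence $\mathcal I$ onto $\mathcal Z$. Duflo's theorem [Du] says that it is multiplicative on $\mathcal I$.

Germs at $0$ of differential operators on $\mathfrak g$ with analytic coefficients form an algebra $\mathfrak D$. It acts on $\mathbf S$ from the right, by $\langle P\cdot D,f\rangle=\langle P,Df\rangle$. For $v\in\mathfrak g$ set
$$\operatorname{adj}_vf(x)=-df_x([v,x]),\qquad\text{and let}\qquad \mathfrak R=\sum_{v}\operatorname{adj}_v\,\mathfrak D .$$
A germ $P$ is invariant exactly when $P\cdot\operatorname{adj}_v=0$ for all $v$.

Our aim is the main theorem of [ADS]. Kashiwara and Vergne [KV] had conjectured it and settled the solvable case.

**Theorem 1.** – *Let $p\in\mathcal I$. The operator $D_p$ on $\mathbf S$ defined by*
$$P\cdot D_p=\exp^*\big(\eta(P*_{\mathfrak g}p)-\eta(P)*_G\eta(p)\big)$$
*is an element of the right ideal $\mathfrak R$.*

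The consequences drawn in [KV] and [ADS] follow at once. Since $\mathbf I\cdot\mathfrak R=0$, we recover Duflo's theorem in a stronger form.

**Theorem 2.** – *If $P\in\mathbf I$ and $p\in\mathcal I$, then $\eta(P*_{\mathfrak g}p)=\eta(P)*_G\eta(p)$.*

Applied to a joint eigenvector of $\mathcal I$, this gives the next statement.

**Theorem 3.** – *If $P\in\mathbf I$ is an eigendistribution for $\mathcal I$, then $\eta(P)\in\mathbf Z$ is an eigendistribution for $\mathcal Z$.*

Applied to an invariant fundamental solution of $p\neq0$, which exists by Raïs [Ra], it gives another result of [Du].

**Corollary.** – *Local solvability holds for all nonzero bi-invariant differential operators on $G$.*

The proof of Theorem 1 in [ADS] rests on Kontsevich's quantization [Ko]. So does the solution of the Kashiwara–Vergne equations by Alekseev and Meinrenken [AM], which implies Theorem 1. Alekseev and Torossian [AT] solved the formal equations using Drinfeld's associators. Other routes pass through the Goldman–Turaev Lie bialgebra [AN], [AKKN], or through the double shuffle relations [KM].

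The closest work is that of Alekseev, Enriquez and Torossian [AET]. Up to normalization, the map in Theorem 4 below is their solution attached to the Knizhnik–Zamolodchikov associator, whose formula they credit to Calaque. Its Jacobian, and the device of taking real parts, are also in [AET]. There the Jacobian is obtained from the associator equations, a cabling identity for parenthesized braids, the cohomology of a complex of cyclic words, and the $\Gamma$-function of an associator.

What is new here is a direct computation that replaces those four ingredients. Besides elementary analysis and basic Lie theory, the whole proof needs only Liouville's formula for the Jacobian of a flow and Euler's product for the sine.

## 2. Monodromy

Choose a connected complex Lie group $H$ with Lie algebra $\mathfrak h=\mathfrak g\otimes\mathbb C$, and a norm on $\mathfrak h$. For $x,y\in\mathfrak h$ write
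$$w=x+y,\qquad \hat x=\frac{x}{2\pi i},\qquad X=\operatorname{ad}\hat x,\quad Y=\operatorname{ad}\hat y,\quad W=X+Y .$$
We take $x,y$ so small that $X,Y,W$ have norm at most $1/5$, and we shrink the neighbourhood further when needed. Let $m(x,y)=\log(e^xe^y)$. This is the same series for $G$ and for $H$.

The function
$$\gamma(x)=\prod_{n\ge1}\det(1+X/n)\,e^{-\operatorname{tr}X/n}$$
is holomorphic and $\operatorname{Ad}$-invariant. Euler's product gives $\gamma(x)\gamma(-x)=q(x)^2$. For real $x$ we have $\overline X=-X$, and so
$$|\gamma(x)|=q(x)\qquad(x\in\mathfrak g).\tag{1}$$

**Theorem 4.** – *There are holomorphic germs $a,b:(\mathfrak h\times\mathfrak h,0)\to(H,1)$ such that the map $\Phi(x,y)=(\operatorname{Ad}_ax,\operatorname{Ad}_by)$ satisfies*
$$m\circ\Phi=x+y,\tag{2}$$
$$\det d\Phi=\det\operatorname{Ad}_a\,\det\operatorname{Ad}_b\;\frac{\gamma(x+y)}{\gamma(x)\gamma(y)}.\tag{3}$$

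*Construction of $a$ and $b$.* We first recall Frobenius' solution at a regular singular point. Suppose that $\|\operatorname{ad}r\|<1/2$ and that $\beta$ is a holomorphic map from the unit disc to $\mathfrak h$. Then $\psi'\psi^{-1}=r/z+\beta(z)$ has a solution $g(z)z^r$, where $z^r=\exp(r\log z)$, the map $g$ is holomorphic from the disc to $H$, and $g(0)=1$. Moreover $g$ depends holomorphically on parameters.

To see this, solve
$$\partial_sh\,h^{-1}=z\,s^{-\operatorname{ad}r}\beta(sz),\qquad h(0,z)=1,\qquad 0\le s\le1 .$$
The equation has continuous coefficients in the variable $\sqrt s$. Put $g(z)=h(1,z)$. Uniqueness gives $h(s\sigma,z)=s^{-r}h(\sigma,sz)s^r$, whence $g(sz)s^r=s^rh(s,z)$. Differentiating at $s=1$ shows that $g(z)z^r$ is a solution.

Now consider, as in [Dr], the equation
$$\psi'\psi^{-1}=\frac{\hat w}{z}+\frac{\hat x}{1-z}.\tag{4}$$
Using the coordinates $z$, $1-z$ and $1/z$, we obtain three solutions
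$$\psi_0=g_0(z)\,z^{\hat w},\qquad \psi_1=g_1(1-z)\,(1-z)^{-\hat x},\qquad \psi_\infty=g_\infty(1/z)\,z^{\hat y}.$$
We take principal branches and extend these solutions to the upper half-plane. Define
$$a=\psi_0^{-1}\psi_1,\qquad b=\psi_0^{-1}\psi_\infty .$$
These elements are independent of $z$, holomorphic in $(x,y)$, and equal to $1$ at the origin.

*Proof of (2).* A solution can be continued to the lower half-plane across $(-\infty,0)$, $(0,1)$ or $(1,\infty)$. Denote the results by $\psi^{\rm I}$, $\psi^{\rm II}$, $\psi^{\rm III}$. Comparing the branches of the logarithms gives
$$\psi_0^{\rm I}=\psi_0^{\rm II}e^{x+y},\qquad \psi_1^{\rm III}=\psi_1^{\rm II}e^{x},\qquad \psi_\infty^{\rm I}=\psi_\infty^{\rm III}e^{y}.$$
The last two relations give
$$\psi_0^{\rm I}=\psi_0^{\rm III}\,be^yb^{-1}=\psi_0^{\rm II}\,ae^xa^{-1}\,be^yb^{-1}.$$
Comparison with the first relation proves (2).

*Reduction of (3).* The function $\det\operatorname{Ad}_\psi$ solves a scalar equation, and the normalizations give
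$$\det\operatorname{Ad}_{\psi_0}=\det\operatorname{Ad}_{\psi_1}=z^{\operatorname{tr}W}(1-z)^{-\operatorname{tr}X},\qquad \det\operatorname{Ad}_{\psi_\infty}=z^{\operatorname{tr}Y}(1-1/z)^{-\operatorname{tr}X}.\tag{5}$$
In the upper half-plane, $\log(1-z)=\log z+\log(1-1/z)-\pi i$. Hence
$$\det\operatorname{Ad}_a=1,\qquad \det\operatorname{Ad}_b=e^{-\pi i\operatorname{tr}X}.$$

Write $(x',y')=\Phi(x,y)$. Take $(x,x+y)$ as coordinates on the source and $(x',m(x',y'))$ as coordinates on the target. By (2), $\Phi$ becomes $(x,w)\mapsto(x',w)$. Let $L$ be the derivative of $x'$ with respect to $x$, at fixed $w$.

The formula for the differential of $\exp$ gives $\det\partial_ym(x,y)=j(y)/j(m(x,y))$, where $j$ is the invariant function
$$j(x)=\det\frac{1-e^{-\operatorname{ad}x}}{\operatorname{ad}x}=e^{-\pi i\operatorname{tr}X}\gamma(x)\gamma(-x).$$
Therefore
$$\det d\Phi=\frac{j(w)}{j(y)}\det L=\det\operatorname{Ad}_b\;\frac{\gamma(w)\gamma(-w)}{\gamma(y)\gamma(-y)}\,\det L .$$
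Thus (3) amounts to
$$\det L=\frac{\gamma(-y)}{\gamma(x)\gamma(-w)}.\tag{6}$$

*The recurrence.* Let $z$ tend to $1$ in $(0,1)$. We have $\psi_0^{-1}=a\,(1-z)^{\hat x}g_1(1-z)^{-1}$. Since $Xx=0$ and $\|(1-z)^X\|\le(1-z)^{-1/5}$, it follows that
$$\operatorname{Ad}_{\psi_0(z)}^{-1}x=x'+O\big((1-z)^{4/5}\big),$$
locally uniformly in $(x,y)$. Both sides are holomorphic in $(x,y)$, so their derivatives converge as well.

Let $\delta$ denote differentiation with respect to $x$ in a direction $v\in\mathfrak h$, at fixed $w$. Put
$$\chi=2\pi i\;\delta\psi_0\,\psi_0^{-1}=2\pi i\;\delta g_0\,g_0^{-1}=\sum_{n\ge1}\chi_nz^n\qquad(|z|<1).$$
Then
$$Lv=\lim_{z\to1}\operatorname{Ad}_{\psi_0(z)}^{-1}(v+X\chi).\tag{7}$$
Applying $\delta$ to (4) gives
$$\chi'=\frac{W\chi}{z}+\frac{v+X\chi}{1-z}.$$
Expand the last term as $\sum_{n\ge0}\theta_nz^n$. Its definition gives $\theta_0=v$ and $\theta_n-\theta_{n-1}=X\chi_n$, while the differential equation gives $(n-W)\chi_n=\theta_{n-1}$. Hence $\theta_n=M_nv$, where $M_0=1$ and
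$$M_n=\big(1+X(n-W)^{-1}\big)M_{n-1}=(n-Y)(n-W)^{-1}M_{n-1}.$$
From (5) and (7) we conclude that
$$\det L=\lim_{z\to1}\det\Big((1-z)^{1+X}\sum_{n\ge0}M_nz^n\Big).\tag{8}$$

*Passage to the limit.* We compare $M_n$ with the binomial coefficients $N_n=\prod_{k=1}^n(1+X/k)$. These satisfy
$$\sum_{n\ge0} N_nz^n=(1-z)^{-1-X},\qquad \|N_n^{\pm1}\|=O(n^{1/5}).$$
For $K_n=N_n^{-1}M_n$, the two recurrences give
$$K_n-K_{n-1}=N_n^{-1}X\big((n-W)^{-1}-n^{-1}\big)N_{n-1}\,K_{n-1}=O(n^{-8/5})\,K_{n-1}.$$
So $K_n$ is bounded and has a limit $K$, with $K_n=K+O(n^{-3/5})$. Consequently $M_n=N_nK+O(n^{-2/5})$, and
$$\sum_{n\ge0}M_nz^n=(1-z)^{-1-X}K+O\big((1-z)^{-3/5}\big).$$
Since $\|(1-z)^{1+X}\|\le(1-z)^{4/5}$, the matrix in (8) tends to $K$. Therefore
$$\det L=\lim_{n\to\infty}\frac{\det M_n}{\det N_n}=\prod_{n\ge1}\frac{\det(1-Y/n)}{\det(1+X/n)\,\det(1-W/n)} .$$
This is (6), because the exponential factors in $\gamma$ cancel. Theorem 4 is proved. $\square$

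*Remark.* – The matrix $L$ is essentially a period matrix of (4) in the adjoint representation. Thus (6) belongs with the product formulas of Loeser–Sabbah [LS] and Saito–Terasoma [ST], and the idea of evaluating such a determinant by a difference equation is found in [LS]. Related recurrences occur in [Sc] and [Ma]. No result of these papers is used.

Next we differentiate Theorem 4 along dilations, as in [AT] and [AET]. Set
$$m_t(x,y)=t^{-1}m(tx,ty),\qquad m_0(x,y)=x+y,\qquad \rho_t(x,y)=\frac{q(tx)\,q(ty)}{q(t\,m_t(x,y))}.$$
To a pair of maps $A_t(x,y)$, $B_t(x,y)$ with values in the Lie algebra, attach the vector field and the function
$$\xi_t=\big([A_t,x],[B_t,y]\big),\qquad \tau_t=\operatorname{tr}\big(\operatorname{ad}x\circ\partial_xA_t+\operatorname{ad}y\circ\partial_yB_t\big).$$
The Kashiwara–Vergne equations then take the following form.

**Theorem 5.** – *There are $\mathfrak g$-valued maps $A_t(x,y)$, $B_t(x,y)$, analytic near $[0,1]\times\{0\}$ in $\mathbb R\times(\mathfrak g\times\mathfrak g)$, such that*
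$$(\partial_t+\xi_t)\,m_t=0,\qquad (\partial_t+\xi_t)\log\rho_t=\tau_t.\tag{9}$$

*Proof.* Put $a_t=a(tx,ty)$, $b_t=b(tx,ty)$ and
$$\Phi_t(x,y)=t^{-1}\Phi(tx,ty)=(\operatorname{Ad}_{a_t}x,\operatorname{Ad}_{b_t}y).$$
Since $d\Phi(0)$ is the identity, $\Phi$ is locally invertible. So $\Phi_t$ and its inverse $t^{-1}\Phi^{-1}(tx,ty)$ are holomorphic for $|t|<2$ and $(x,y)$ in a fixed small ball. Define $\mathfrak h$-valued maps $A_t,B_t$ by
$$A_t\circ\Phi_t=\partial_ta_t\,a_t^{-1},\qquad B_t\circ\Phi_t=\partial_tb_t\,b_t^{-1}.$$
Then $\partial_t\Phi_t=\xi_t\circ\Phi_t$. By (2) we have $m_t\circ\Phi_t=x+y$, and differentiation in $t$ gives the first equation of (9).

The ordinary divergence of $\xi_t$ is $\operatorname{tr}\operatorname{ad}A_t+\operatorname{tr}\operatorname{ad}B_t-\tau_t$. Liouville's formula gives
$$\partial_t\log\det d\Phi_t=(\operatorname{div}\xi_t)\circ\Phi_t,\qquad \partial_t\log\det\operatorname{Ad}_{a_t}=(\operatorname{tr}\operatorname{ad}A_t)\circ\Phi_t,$$
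and likewise for $b_t$. Let $\ell_t(x)=\partial_t\log\gamma(tx)$. The logarithmic $t$-derivative of (3), taken at the point $(tx,ty)$, now reads
$$\tau_t\circ\Phi_t=\ell_t(x)+\ell_t(y)-\ell_t(x+y).$$
As $\ell_t$ is invariant and $m_t\circ\Phi_t=x+y$, this means that
$$\tau_t=\ell_t(x)+\ell_t(y)-\ell_t(m_t).\tag{10}$$

Restrict to real $t,x,y$, so that $m_t$ is real, and replace $A_t,B_t$ by their real parts. Both $\xi_t$ and $\tau_t$ depend linearly on $(A_t,B_t)$, with real coefficients. Hence the first equation of (9) still holds. By (1), equation (10) holds with $\ell_t(x)$ replaced by $\partial_t\log q(tx)$. Its right side is then $(\partial_t+\xi_t)\log\rho_t$, because $\xi_t$ annihilates $q(tx)$ and $q(ty)$, and $\partial_t+\xi_t$ annihilates $m_t$. $\square$

It remains to integrate (9), following the original argument of [KV]. Fix a basis $(e_k)$ of $\mathfrak g$, and let $A_t^k,B_t^k$ be the components of $A_t,B_t$. For a smooth function $f$ near $0\in\mathfrak g$, put
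$$u_t(x,y)=\rho_t(x,y)\,(qf)\big(m_t(x,y)\big).$$
We write $\langle p,\,\cdot\,\rangle_y$ for $p$ applied in the variable $y$. The following lemma contains Theorem 1.

**Lemma 1.** – *For $p\in\mathcal I$, the operators*
$$E_kf(x)=-\int_0^1\big\langle p,\;A^k_t\,u_t\big\rangle_y\,dt$$
*belong to $\mathfrak D$, and $D_p=\sum_k\operatorname{adj}_{e_k}E_k$.*

*Proof.* The distribution $p$ takes finitely many $y$-derivatives at $y=0$, and $m_t(x,0)=x$. By the chain rule, the integrand is a differential operator of order at most $\deg p$ applied to $f$. Its coefficients are analytic in $(t,x)$ near $[0,1]\times\{0\}$. Hence $E_k\in\mathfrak D$.

We have $u_0=(qf)(x+y)$ and $u_1=q(x)q(y)f(m(x,y))$. So for $f$ supported near $0$, the definition of $D_p$ says that $\langle P\cdot D_p,f\rangle=\langle P\otimes p,\,u_0-u_1\rangle$. In other words,
$$D_pf=-\int_0^1\langle p,\partial_tu_t\rangle_y\,dt .$$

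By (9), $\partial_tu_t=-\xi_tu_t+\tau_tu_t$. Use a superscript to indicate the variable on which an adjoint field acts. Then
$$\sum_k\big(A_t^k\operatorname{adj}^x_{e_k}+B_t^k\operatorname{adj}^y_{e_k}\big)=-\xi_t,\qquad \sum_k\big(\operatorname{adj}^x_{e_k}(A_t^k)+\operatorname{adj}^y_{e_k}(B_t^k)\big)=\tau_t .$$
By Leibniz' rule,
$$\partial_tu_t=\sum_k\operatorname{adj}^x_{e_k}(A^k_tu_t)+\sum_k\operatorname{adj}^y_{e_k}(B^k_tu_t).$$
Since $p$ is invariant, it annihilates the second sum. In the first sum, $\operatorname{adj}^x_{e_k}$ commutes with $\langle p,\,\cdot\,\rangle_y$ and with integration in $t$. This gives $D_pf=\sum_k\operatorname{adj}_{e_k}(E_kf)$. $\square$

### Bibliographic References

[ADS] M. Andler, A. Dvorsky, S. Sahi, Deformation quantization and invariant distributions, arXiv preprint (May 1999); C. R. Acad. Sci. Paris 330 (2000).

[AET] A. Alekseev, B. Enriquez, C. Torossian, Drinfeld associators, braid groups and explicit solutions of the Kashiwara–Vergne equations, Publ. Math. IHÉS 112 (2010), 143–189.

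[AKKN] A. Alekseev, N. Kawazumi, Y. Kuno, F. Naef, Goldman–Turaev formality implies Kashiwara–Vergne, Quantum Topol. 11 (2020).

[AM] A. Alekseev, E. Meinrenken, On the Kashiwara–Vergne conjecture, Invent. Math. 164 (2006), 615–634.

[AN] A. Alekseev, F. Naef, Goldman–Turaev formality from the Knizhnik–Zamolodchikov connection, arXiv:1708.03119.

[AT] A. Alekseev, C. Torossian, The Kashiwara–Vergne conjecture and Drinfeld's associators, Ann. of Math. 175 (2012), 415–463.

[Dr] V. Drinfeld, On quasitriangular quasi-Hopf algebras and a group closely connected with $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$, Leningrad Math. J. 2 (1991), 829–860.

[Du] M. Duflo, Opérateurs différentiels bi-invariants sur un groupe de Lie, Ann. Sci. École Norm. Sup. 10 (1977), 265–288.

[KM] H. Kawamura, T. Maesaka, Kashiwara–Vergne relation for multiple zeta values, arXiv:2611.37319.

[Ko] M. Kontsevich, Deformation quantization of Poisson manifolds, Lett. Math. Phys. 66 (2003), 157–216.

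[KV] M. Kashiwara, M. Vergne, The Campbell–Hausdorff formula and invariant hyperfunctions, Invent. Math. 47 (1978), 249–272.

[LS] F. Loeser, C. Sabbah, Équations aux différences finies et déterminants d'intégrales de fonctions multiformes, Comment. Math. Helv. 66 (1991), 458–503.

[Ma] N. Markarian, Harmonic sums and the Galois group of the Mellin-KZ difference equation, arXiv:2609.15463.

[Ra] M. Raïs, Solutions élémentaires des opérateurs différentiels bi-invariants sur un groupe de Lie nilpotent, C. R. Acad. Sci. Paris 273 (1971), 495–498.

[Sc] M. Schlosser, Summation formulae for noncommutative hypergeometric series, arXiv:math/0411136.

[ST] T. Saito, T. Terasoma, Determinant of period integrals, J. Amer. Math. Soc. 10 (1997), 865–937.
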